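# A Trace Formula for the Mother Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Nakajima variety of a cyclic quiver with dimension vector $(k,\dots,k)$ and any framing, and let $X'$ be its 3d mirror. Examples are $\mathrm{Hilb}^k(\mathbb C^2)$ and the instanton moduli spaces. We construct the Mother function of $(X,X')$ as the trace of an explicit product of $k!\times k!$ matrices. This one function of the Chern roots restricts to the elliptic stable envelopes of both varieties, for every stability condition and every chamber. A specialization gives a formula for the Mother function of $T^*Gr(k,n)$ for all $n\ge 2k$.

## 1. Introduction

### 1.1. The Mother function

Aganagic and Okounkov [AO] predicted that the elliptic stable envelopes of a 3d mirror pair are restrictions of one elliptic class on $X\times X'$. Rimányi, Smirnov, Varchenko and Zhou [RSVZ] proved this for $X=T^*Gr(k,n)$, $n\ge2k$, and called the class the Mother function.

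For $k=1$ it is a product of theta functions of the Chern roots, as it is for all hypertoric varieties [SZ]. For $k>1$ the construction in [RSVZ] is indirect. One first proves that the two restriction matrices agree, and then uses the inverse matrix to combine the stable envelopes. The resulting expression depends on the chambers and has apparent poles in the parameters. We replace it by a direct formula.

### 1.2. Main results

A cyclic word in two letters $Z,U$ and an integer $k\ge1$ define a mirror pair of cyclic quiver varieties. We attach an explicit operator to each letter. Let $\mathsf m$ be the trace of their product.

**Theorem 1.** *After multiplication by the Euler classes of the two moment map equations, $\mathsf m$ is an entire theta function of all Chern roots and parameters. For every pair of generic stability conditions, it represents a holomorphic class on $X\times X'$ that restricts to the normalized stable envelopes of $X$ and of $X'$. The chamber on each side is the stability condition of the other.*

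The precise statement is in Section 4.3. Mirror symmetry of the restriction matrices follows from the theorem and is not used in its proof.

**Theorem 2.** *Let $n\ge 2k$ and take the word $ZU^n$. Specializing $k^2$ Chern roots of $X'$ in $\mathsf m$ and removing an explicit product gives the Mother function of [RSVZ]. Its numerator is again entire.*

We do not prove an analogue of Theorem 1 for general dimension vectors. Theorem 2 concerns only the chambers used in [RSVZ].

### 1.3. Relation to earlier work

The equality of restriction matrices is known for full flag varieties [RSVZ2, RW2] and for all bow varieties of finite type A [BR]. Botta and Rimányi point out in [BR] that a direct construction of the class on $X\times X'$ would give a conceptual proof. In affine type A the Mother function is treated as conjectural in [LR]. Formulas for individual stable envelopes in that case are given in [S, D]. We know of no earlier non-abelian formula with the properties in Theorem 1.

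Several ingredients come from elsewhere.

- Relation (7) below is the recursion that underlies [RSVZ2, RW1], and the kernel $K$ is one step of the weight functions of [RTV].
- Wheel conditions go back to [FO]; see [Ne] for cyclic quivers.
- Proposition 1 is a version of the shuffle formula of [B].
- The auxiliary framing in Proposition 2 is from [AO2, O2], and tie diagrams are from [RS].
- Products of operators attached to five-branes have been used for sphere partition functions, for example in [GHP].

## 2. Cyclic quiver varieties and elliptic stable envelopes

### 2.1. Theta functions

We use additive coordinates on $E=\mathbb C/\Lambda$. Let $[x]=\theta(e^{2\pi i x})$ be the odd theta function, and put
$$\phi(a,b)=\frac{[a+b]}{[a][b]},\qquad |x|=\sum_a x_a .$$
For a virtual representation with weights $\ell_i$ of multiplicities $n_i$, put $\Theta=\prod[\ell_i]^{n_i}$ and $Q=\sum n_i\ell_i^2$. The quasiperiods of $\Theta$ depend only on $Q$. We say that a function with these quasiperiods has *form* $Q$.

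### 2.2. The varieties

We describe the cyclic quiver with $m$ vertices on its cover $\mathbb Z$. Vertex $i$ carries a space $V_i$ with Chern roots $x^{(i)}$. There are $n$ framing lines per period, and the line $W_j$ has weight $u_j$ and lies at vertex $i_j$. Periodicity reads
$$i_{j+n}=i_j+m,\qquad x^{(i+m)}=x^{(i)}+t,\qquad u_{j+n}=u_j+t .$$
Until Section 4 the dimension vector is arbitrary, so linear quivers are included.

The space $T^*R$ consists of the following maps, with the indicated weights:
$$\begin{array}{ll}
C_i:V_{i-1}\to V_i,\quad x^{(i)}_a-x^{(i-1)}_b; & D_i:V_i\to V_{i-1},\quad x^{(i-1)}_b-x^{(i)}_a-h;\\
I_j:W_j\to V_{i_j},\quad x^{(i_j)}_a-u_j; & J_j:V_{i_j}\to W_j,\quad u_j-x^{(i_j)}_a-h .
\end{array}$$
Here $R$ consists of the maps $C$ and $I$. Let $G=\prod GL(V_i)$. The moment map
$$\mu_i=C_iD_i-D_{i+1}C_{i+1}+\sum_{i_j=i}I_jJ_j$$
takes values in $\mathfrak g_h$, which is $\mathfrak g$ with all weights shifted by $-h$. Let $A$ be the torus with coordinates $u,t$, and put $T=A\times\mathbb C^\times_h$.

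Choose pairwise distinct real numbers $\beta_i$, with $\beta_{i+m}-\beta_i$ constant. Put
$$\vartheta(S)=\sum_{i=1}^m(\beta_{i+1}-\beta_i)\dim S_i .$$
A point is semistable if $\vartheta(S)\ge0$ for every $(C,D)$-invariant $S\subset\ker J$, and $\vartheta(S)\ge\vartheta(V)$ for every invariant $S\supset\operatorname{im}I$. Every generic stability condition arises in this way. After a small perturbation of $\beta$, all semistable points of $T^*R$ are stable. We get smooth varieties
$$X=X_\beta=\mu^{-1}(0)^{s}/G\ \overset{\iota}{\hookrightarrow}\ \mathcal X=(T^*R)^{s}/G .$$
The equivariant cohomology of $X$ is even and free [N]. Hence the structure sheaf of $\mathrm{Ell}_T(X)$ is locally free over the base.

The fixed points of $A$ are the tuples of partitions $(\lambda^1,\dots,\lambda^n)$ with the given dimension vector. The box $(a,b)\in\lambda^j$, where $a,b\ge0$, lies at vertex $i_j+a-b$.

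### 2.3. Stable envelopes

Choose pairwise distinct real numbers $\alpha_j$, with $\alpha_{j+n}-\alpha_j$ constant. Call a weight *repelling* if it becomes positive under $u_j\mapsto\alpha_j$, $h\mapsto0$. Every chamber arises in this way. Let $N_g^-$ be the repelling part of $T_gX$, and order the fixed points by the weight of the ample line bundle.

We use the polarization $R-\mathfrak g$ and Kähler parameters $\kappa_i$. By [AO] and [O1, Theorem 1], there is a unique section $\mathrm{Stab}(g)$ with the following properties.

- Its form is
$$Q(R-\mathfrak g)+2\sum_{i=1}^m\kappa_i|x^{(i)}|+(\text{terms without Chern roots}).\tag{1}$$
- It is holomorphic in $u,t$.
- It is supported on the attracting sets of $g$ and of lower fixed points.
- Its value at $g$ is $\Theta(N^-_g)$.

Its poles lie on resonance divisors $\sum d_i\kappa_i+sh\in\Lambda$, with $d\ne0$.

### 2.4. Functions of the Chern roots

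Consider $\varphi=\Phi/\Theta(\mathfrak g_h)$, where the *numerator* $\Phi$ is an entire theta function of the roots, symmetric at each vertex. Then $\Phi$ is a $G\times T$-equivariant elliptic class on $T^*R$. We say that $\varphi$ *represents* a class $\gamma$ on $X$ if
$$\Phi|_{\mathcal X}=\iota_*\gamma$$
for generic parameters. In that case we put $\varphi|_f=\gamma|_f$.

The class $\gamma$ is unique, because distinct fixed points of $X$ lie in distinct components of $\mathcal X^T$, and these components are compact. If $\Phi$ is supported on a closed invariant subset of $\mu^{-1}(0)$, the Thom isomorphism shows that $\gamma$ exists and is supported on the stable part of that subset.

## 3. Wheel functions

In this section $u,t,h$ are generic. We also assume that
$$\textstyle\sum d_i\kappa_i\notin\Lambda+\mathbb Zt+\mathbb Zh+\sum_j\mathbb Zu_j\qquad\text{for all nonzero } d\in\mathbb Z_{\ge0}^m.\tag{2}$$

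### 3.1. Uniqueness

A *site* is a pair $(i,p)$, identified with $(i+m,p+t)$. It stands for a root at vertex $i$ with value $p$. Put
$$e_1=(1,0),\qquad e_2=(-1,h),\qquad e=e_1+e_2,\qquad w_j=(i_j,u_j).$$
We identify the box $(a,b)\in\lambda^j$ with the site $w_j+ae_1+be_2$.

**Definition 1.** A *wheel function* is a function $\varphi$ as in Section 2.4, of form (1), whose numerator vanishes whenever the roots occupy one of the sets
$$\{s,s+e_1,s+e\},\qquad\{s,s+e_2,s+e\},\qquad\{w_j-e,w_j\}.$$
Let $\mathcal V$ be the space of wheel functions.

The subtorus defined by any of these conditions fixes a point of $T^*R$ with two nonzero entries and $\mu\ne0$. So a numerator supported on $\mu^{-1}(0)$ satisfies the vanishing conditions.

**Lemma 1.** *Let $\varphi\in\mathcal V$, and let $\nu$ be a tuple of partitions whose dimension vector is at most $\dim V$. One can specialize roots to the boxes of $\nu$, one addable box at a time, and the result $\varphi_\nu$ is independent of the order. If $\varphi_\lambda=0$ for all fixed points $\lambda$, then $\varphi=0$.*

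*Proof.* For a site $s=(i,p)$, let $L_s=\prod[x-p]$, the product being over the remaining roots at vertex $i$. Put
$$\Phi_\nu=\varphi_\nu\,\Theta(\mathfrak g_h)\prod_{c\text{ removable}}L_{c+e},$$
where $\mathfrak g_h$ also refers to the remaining roots. We prove the following by induction on $|\nu|$.

(a) $\Phi_\nu$ is entire. The part of its form that is quadratic in the roots is that of $\Theta(\bigoplus\mathrm{Hom}(V_{i-1},V_i))\prod_{b\text{ addable}}L_b$.

(b) $\Phi_\nu$ vanishes on the three-site sets of Definition 1, and on $\{b-e,b\}$ for every addable $b$.

(c) $\Phi_\nu$ vanishes on $\{b,c+e\}$ if $c$ is removable and $b=c+e_r$ is addable.

By (a), $\varphi_\nu$ is generically regular when one or two roots are put at distinct addable boxes. This gives existence and independence of the order.

Now add a box $b$. Up to a nonzero constant, $\Phi_{\nu+b}$ is $\Phi_\nu|_{x=b}$ divided by $L_{b-e}$ and by the factors $L_{c+e}$ for those $c$ that cease to be removable. The division is exact by (b) and (c). These sites $c+e$ are precisely those of $b+e_1,b+e_2$ that are not addable to $\nu+b$. This proves (a).

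The old conditions (b) survive the division, because the contents of two addable boxes differ by at least $2$. The condition for a new addable box $b+e_r$ comes from the set $\{b+e_r-e,\,b,\,b+e_r\}$. For (c), add $c$ last and use the set $\{c,c+e_r,c+e\}$.

Suppose that all $\varphi_\lambda$ vanish. By descending induction, we may assume that $\Phi_{\nu+b}=0$ for every admissible $b$. Then $\Phi_\nu/\prod_bL_b$ is entire. By (a), it has degree zero under simultaneous translation of the remaining roots. Its multiplier is nontrivial by (2), so it vanishes. ∎

### 3.2. Shuffle formula

Let $g=(\lambda^1,\dots,\lambda^n)$ be a fixed point, extended periodically. Give degree $\alpha_j$ to $W_j$ and to the boxes of $\lambda^j$. This grades $T^*R$, $\mathfrak g$ and $\mathfrak g_h$. The degree zero part consists of $n$ linear quivers. The $j$-th has one framing line and the dimension vector of $\lambda^j$, and its Nakajima variety is a point.

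For functions $\varphi_j$ on these quivers, depending on $u,t$ only through $x-u_j$, put
$$\varphi=\mathrm{Shuffle}\left(\frac{\Theta((T^*R)_{>0})}{\Theta(\mathfrak g_{>0})\,\Theta(\mathfrak g_{h,>0})}\prod_{j=1}^n\varphi_j\right).\tag{3}$$
The sum is over all distributions of the roots among the graded pieces. The fraction has form $Q((R-\mathfrak g)_{\ne0})$ up to terms divisible by $h$. We shift the Kähler parameters of the $\varphi_j$ by multiples of $h$ so that $\varphi$ has form (1).

**Proposition 1.** *Suppose that the numerator of each $\varphi_j$ is supported on the zero fibre of its moment map, and that $\varphi_j$ represents the number $c_j$. Then the numerator of $\varphi$ is supported on $\mu^{-1}(0)$, and $\varphi$ represents $c_1\cdots c_n\,\mathrm{Stab}(g)$.*

*Proof.* Let $L=(T^*R)_{\le0}$, and let $P$ be the parabolic subgroup with Lie algebra $\mathfrak g_{\le0}$. The numerator of $\varphi$ is the pushforward of $\Theta(\mathfrak g_{h,<0})\prod\Phi_j$ along the proper map $G\times_PL\to T^*R$.

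On $L$ we have $\mu=\mu_{<0}+\mu_0$. The first factor is supported on $\mu_{<0}=0$, and the second on $\mu_0=0$. So $\Phi$ is supported on $G\cdot(L\cap\mu^{-1}(0))$, and $\varphi$ represents a class holomorphic in $u,t$.

We may take $\alpha$ integral. Let $\sigma(\epsilon)\in G\times A$ act by $\epsilon^{-d}$ in degree $d$. A stable point $\rho\in L\cap\mu^{-1}(0)$ has a limit $\rho_0$ under $\sigma$. Since $X$ is proper over its affinization, the image of $\rho$ in $X$ also has a limit $f$.

Take a semi-invariant that is an $A$-eigenfunction and is nonzero at $f$. It is nonzero at $\rho$ and bounded along $\sigma(\epsilon)\rho$. Hence the ample weight at $f$ is at most that at $g$. In the case of equality $\rho_0$ is stable, and then $f=g$. This is the support condition.

Likewise, if $\rho\in L$ maps to the component of $\mathcal X^A$ containing $g$, then $\rho_0$ is stable and $\rho\in P\rho_0$. So only the identity shuffle contributes on that component. Since $N_g^-=(T^*R-\mathfrak g-\mathfrak g_h)_{>0}$, the value at $g$ is $\Theta(N^-_g)\prod c_j$. ∎

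### 3.3. Existence

**Proposition 2.** *The numerator of every wheel function is supported on $\mu^{-1}(0)$. In particular, a wheel function represents a class on $X_\beta$ for every $\beta$.*

*Proof.* The first assertion does not involve stability, so we take $\beta$ increasing.

First consider a linear quiver with one framing line and the dimension vector of a partition $\lambda$. Add a second framing $\hat W\cong V$, with maps $\hat I,\hat J$. In the larger Nakajima variety, $\lambda$ is an isolated fixed point of the torus $\mathbb C^\times$ that scales $\hat W$. Take its stable envelope for the chamber in which $\hat I$ is attracting.

The resonances have $d\ge0$, since $d$ is the dimension vector attached to $\hat W$ in another fixed component. So (2) excludes them. The envelope is symmetric in the weights of $\hat W$ by uniqueness. It is supported on chains of attracting orbits [O1], on which the invariant function $\hat J\hat I$ vanishes.

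The open set where $\hat I$ is invertible is $T^*R$, with $\hat J=-\mu$. There the weights of $\hat W$ become the Chern roots, and the polarization becomes $R$. Restriction therefore gives a numerator supported on $\mu^{-1}(0)$. It has the required form after a shift of $\kappa$ by multiples of $h$. On $(T^*R)^s$ it is the class of the attracting set of $\lambda$, so the resulting function represents $1$.

For a general quiver, insert these functions in (3). We get one wheel function for each fixed point, with numerator supported on $\mu^{-1}(0)$. Their restriction matrix is triangular with nonzero diagonal. By Lemma 1 they span $\mathcal V$. ∎

### 3.4. Restriction to a fixed point

The denominator $\Theta(\mathfrak g_h)$ can vanish at a fixed point. We now give a rule for computing $\varphi|_f$ that works for every $\beta$.

Treat each framing line separately. Call its weight $u$, its partition $\lambda$, and its vertex $0$. Edge $i$ joins the vertices $i-1$ and $i$. In Frobenius coordinates, an arm of $\lambda$ covers the vertices $0,\dots,p-1$, and a leg covers $q,\dots,0$. We call the edges $p>0$ and $q\le0$ their *ends*.

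List all ends in increasing order of $\beta$. Draw a path from height $0$, with an up step for each leg and a down step for each arm. A step between heights $\ell$ and $\ell+1$ has *level* $\ell$. At each level, pair the first step with the second, the third with the fourth, and so on.

We call each pair $a=(q_a,p_a)$ a *hook*, and denote its level by $\ell_a$. It is *positive* if $\ell_a\ge0$, or equivalently $\beta_{q_a}<\beta_{p_a}$. Otherwise it is *negative*. The intervals between $\beta_{q_a}$ and $\beta_{p_a}$ are nested or disjoint, and nested hooks have the same sign. The *parent* of a hook is the smallest hook enclosing it.

Let $H_a$ be the representation that is one-dimensional at the vertices $q_a,\dots,p_a-1$. Give it the root $\zeta_a$ at vertex $0$. At an inner edge $i$, compare $\beta_i$ with the value of $\beta$ at the end on the same side of the framing. Let $x$ and $x'$ be the roots to the left and right of the edge, and set
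$$\begin{array}{ll}
C_i=1,\ D_i=0,\ x'=x&\text{if the value at the end is larger},\\
C_i=0,\ D_i=1,\ x'=x-h&\text{if it is smaller}.
\end{array}\tag{4}$$
Doing this for all framing lines expresses every root through the $\zeta_a$. We call the resulting subspace the *hook locus* of $f$.

**Lemma 2.** *The restriction of $\varphi\in\mathcal V$ to the hook locus is regular at the point $\zeta_a=u+\ell_ah$, and its value there is $\varphi|_f$.*

*Proof.* These values of the roots define a copy $T_f$ of $T$ in $G\times T$. It fixes the point $\rho_0=\bigoplus H_a\in\mu^{-1}(0)$, where $I=J=0$. All $T_f$-homogeneous maps and subspaces split according to the framing lines. So in Steps 1–3 we work on the cover with one line.

Write $\vartheta(S)=\sum_i\beta_i(\dim S_{i-1}-\dim S_i)$. Let $\vartheta^+$ and $\vartheta^-$ be the parts with $i>0$ and $i\le0$. For a subrepresentation $S$ of the arm of $H_a$,
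$$\vartheta^+(S)-\beta_{p_a}\dim S_0=\sum_{0<i<p_a}(\beta_i-\beta_{p_a})(\dim S_{i-1}-\dim S_i)\ge0.\tag{5}$$
Each term is nonnegative by (4). Equality holds only if $S$ is zero or the whole arm. Similarly, $\vartheta^-(S)\ge-\beta_{q_a}\dim S_0$ on the leg.

*Step 1: the $T_f$-fixed part of $\mu$ is a submersion at $\rho_0$.* Apply these inequalities to the image and kernel of a nonzero map $H_a\to H_b$. They show that the map is nonzero at vertex $0$, that $\beta_{p_b}\le\beta_{p_a}$, and that $\beta_{q_b}\ge\beta_{q_a}$.

If both hooks are positive, then $b$ lies inside $a$. If both are negative, then $a$ lies inside $b$. The case where $a$ is positive and $b$ negative is impossible, since the intervals would meet. Thus $\ell_b\ge\ell_a$ in all cases.

The fixed part of $\operatorname{coker}d\mu$ is dual to the space of endomorphisms of $\rho_0$ that lower the weight by $h$. We have just shown that this space is zero.

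*Step 2: a deformation of $\rho_0$.* Let $v_a$ be the basis of $V_0$. For positive $a$, let $Bv_a$ be the sum of the vectors of its children. For negative $a$, let $Bv_a$ be the vector of its parent, or zero if there is none. Put
$$I=\sum_{\ell_a=0}v_a,\qquad J=\sum_{\ell_a=-1}v_a^*.$$
The map $B$ lowers $\beta_p$ and raises $\beta_q$. Each entry of $IJ$ does at least one of these two things. So we can write $IJ=N^++N^-$, where $B^+=B+N^+$ lowers $\beta_p$ and $B^-=B-N^-$ raises $\beta_q$.

Extend $B^+$ along the arms as follows. Suppose that $b\in\operatorname{End}V_{i-1}$ lowers $\beta_p$. Split $V_{i-1}=V_<\oplus V_=\oplus V_>$ by comparing $\beta_p$ with $\beta_i$. Then $V_i=V_<\oplus V_>$, and we put
$$C_i=\begin{pmatrix}b_{<<}&b_{<=}&0\\0&0&1\end{pmatrix},\qquad
D_i=\begin{pmatrix}1&b_{<>}\\0&b_{=>}\\0&b_{>>}\end{pmatrix}.$$
We have $D_iC_i=b$, and $C_iD_i$ again lowers $\beta_p$, so the process continues. Extend $B^-$ along the legs in the reflected way.

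This gives a $T_f$-fixed point $\rho\in\mu^{-1}(0)$. Give the framing line level $-1/2$. Then every entry of $\rho-\rho_0$ raises the level, so a one-parameter subgroup of $G$ commuting with $T_f$ contracts $\rho$ to $\rho_0$.

*Step 3: $\rho$ is stable.* For $c\in\mathbb R$ put
$$F_c^+=\langle v_a:\beta_{p_a}<c\rangle,\qquad F_c^-=\langle v_a:\beta_{q_a}>c\rangle .$$
The right half of $\rho$ is filtered by $\beta_p$, with the arms of the $H_a$ as quotients. The left half has the analogous filtration. So (5) gives, for invariant $S$,
$$\vartheta(S)\ge\int_{\mathbb R}\big(\dim S_0-\dim(S_0\cap F^+_c)-\dim(S_0\cap F^-_c)\big)\,dc,\tag{6}$$
with equality for $S=V$.

The space $F_c^+\cap F_c^-$ is spanned by the chain of negative hooks enclosing $c$. The functionals $J(B^+)^d$ have no common kernel on it. Hence the integrand is nonnegative if $S\subset\ker J$.

The space $V_0/(F_c^++F_c^-)$ is spanned by the chain of positive hooks enclosing $c$, and so by the vectors $(B^+)^dI$. If $S\supset\operatorname{im}I$, then $F_c^+$ and $F_c^-$ together span $V_0/S_0$. The integrand is then at least that for $V$.

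Thus $\rho$ is stable. It represents $f$, because it has the same $A$-weights.

*Step 4: localization.* Near a generic point of $\mathrm{Ell}_{T_f}(\mathrm{pt})$, equivariant elliptic cohomology is the ordinary equivariant cohomology of the $T_f$-fixed locus. Let $Y$ be the set of zeros of $\mu$ in $(T^*R)^{T_f}$ at which the fixed part of $\mu$ is a submersion.

By Proposition 2 and the Thom isomorphism, $\Phi|_Y=\Theta(\mathfrak g_h)\gamma$ for a class $\gamma$ on $Y$ whose value at $\rho$ is $\varphi|_f$. The torus of the hook locus fixes $\rho_0$, and $\Theta(\mathfrak g_h)$ is not identically zero on that locus. So on the hook locus $\varphi=\gamma|_{\rho_0}$, which is regular.

By Steps 1–3, $\rho$ and $\rho_0$ lie in one connected component of $Y$. Hence $\gamma$ has the same $T_f$-equivariant value at both. ∎

For increasing $\beta$, the hooks are the usual diagonal hooks. If $\nu$ is a union of initial hooks, then (a) in Lemma 1 shows that $\varphi_\nu$ is regular when the next hook is put in place. Thus $\varphi|_\lambda=\varphi_\lambda$ in this case.

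## 4. The Mother function

### 4.1. Identification of fixed points and parameters

Fix a periodic word with $m\ge1$ letters $Z$ and $n\ge1$ letters $U$ per period. Number them $Z_i$ and $U_j$ from left to right.

The variety $X$ has an edge for each $Z$, a framing line for each $U$, and dimension $k$ at every vertex. Its vertex $i$ is the interval between $Z_i$ and $Z_{i+1}$. Every nonzero framing vector occurs in this way. The variety $X'$ is obtained by exchanging the two letters.

| | roots | framing weights | period | Kähler parameters | stability | chamber |
|---|---|---|---|---|---|---|
| $X$ | $x^{(i)}$ | $u_j$ | $t$ | $z_i-z_{i+1}$ | $\beta$ | $\alpha$ |
| $X'$ | $y^{(j)}$ | $z_i$ | $t'$ | $u_j-u_{j+1}$ | $\alpha$ | $\beta$ |

Both sides use the same $h$. Changing the signs of all variables on one side gives the customary substitution $\hbar\mapsto\hbar^{-1}$.

A *tie* is an interval joining a letter $Z$ to a letter $U$. Consider the periodic sets of ties such that

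- every gap between adjacent letters is covered $k$ times, and
- every letter is the endpoint of as many ties on its left as on its right.

Reading the ties at each $U_j$ as legs and arms identifies these sets with the fixed points of $X$. Reading them at each $Z_i$ identifies them with the fixed points of $X'$. We use one symbol for corresponding points.

### 4.2. The operators

Let $x,y$ be generic unordered $k$-tuples. Let $\mathcal H(x,y)$ be the space of functions $\Psi$ of an ordering of $x$ and an ordering of $y$ that satisfy
$$\phi(\xi,\eta)\Psi(x,y)=\phi(\xi,h)\Psi(s_lx,y)+\phi(\eta,h)\Psi(x,s_ly)\tag{7}$$
for every simple transposition $s_l$. Here $\xi=x_l-x_{l+1}$ and $\eta=y_l-y_{l+1}$. This space is unchanged by translating $x$ or $y$, and its definition is symmetric in $x$ and $y$.

Let $\mathcal F(x)$ be the space of functions on the orderings of $x$, and put
$$\mathsf R_l(\eta)=\phi(\xi,\eta)-\phi(\xi,h)s_l .$$
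Then (7) reads $\phi(\eta,h)\Psi(\cdot,s_ly)=\mathsf R_l(\eta)\Psi(\cdot,y)$. By [SU, RW1],
$$\mathsf R_l(-\eta)\mathsf R_l(\eta)=\phi(\eta,h)\phi(-\eta,h),$$
$$\mathsf R_l(\eta')\mathsf R_{l+1}(\eta+\eta')\mathsf R_l(\eta)=\mathsf R_{l+1}(\eta)\mathsf R_l(\eta+\eta')\mathsf R_{l+1}(\eta').$$
Therefore evaluation at any one ordering of $y$ identifies $\mathcal H(x,y)$ with $\mathcal F(x)$. In particular, $\dim\mathcal H=k!$.

Put
$$K(x',x;y)=\prod_a[x'_a-x_a-y_a]\prod_{a<b}[x'_a-x_b+h][x'_b-x_a],$$
$$\Pi(x)=\prod_{a<b}[x_a-x_b+h],\qquad \Delta(x)=\Pi(x)\prod_{a<b}[x_b-x_a].$$
Each gap of the word carries a tuple $x$ and a tuple $y$. Crossing a letter from left to right changes one of them, and we denote the new tuple by a prime. Define
$$\begin{aligned}
(\mathsf Z_i\Psi)(x',y)&=\sum_{\sigma\in S_k}\frac{K(x',\sigma x;\,y-z_i)}{\Delta(\sigma x)}\,\Psi(\sigma x,y),\\
(\mathsf U_j\Psi)(x,y')&=\sum_{\sigma\in S_k}\frac{K(y',\sigma y;\,x-u_j)}{\Delta(\sigma y)}\,\Psi(x,\sigma y).
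\end{aligned}\tag{8}$$

**Proposition 3.** *The operators (8) preserve the relations (7).*

*Proof.* We use the identity
$$\mathsf R_1(\eta)\big([x_1+h][x_2+\eta]\big)=\phi(\eta,-h)\,[x_1+\eta+h][x_2].\tag{9}$$
Under simultaneous translation of $x_1,x_2$, both sides are theta functions of degree two with the same multipliers. They agree at $x_2=0$ and at $x_1=-h$, which proves (9).

By symmetry it suffices to treat $\mathsf Z_i$. The operator $\mathsf R_l(\eta)$ is self-adjoint for the pairing $\sum_\sigma(fg/\Delta)(\sigma x)$. So we must show that
$$\mathsf R_l^{x'}(\eta)K(x',x;y)=\mathsf R_l^{x}(\eta)K(x',x;s_ly).$$
The product of the factors involving other indices is symmetric in each of the three pairs. We may therefore take $k=2$.

At $y_1=0$, identity (9) shows that both sides equal
$$\phi(\eta,-h)[x_1'-x_1][x_2'-x_1][x_1'-x_2+\eta+h][x_2'-x_2].$$
By the relation for $\mathsf R_l(-\eta)\mathsf R_l(\eta)$, the desired identity is equivalent to the one with $y_1,y_2$ exchanged. So it also holds at $y_2=0$. Both sides have degree two and the same multipliers under translation of $y$, so they are equal. ∎

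### 4.3. The trace

Moving through one period translates $x$ by $t$ and $y$ by $t'$. So the composition of the operators (8), in the order in which the letters are crossed, is an endomorphism of $\mathcal H$. Define
$$\boxed{\ \mathsf m=\operatorname{tr}_{\mathcal H}\prod_{\text{one period}}(\mathsf Z_i\text{ or }\mathsf U_j).\ }$$
This definition involves neither $\alpha$ nor $\beta$, and it treats $X$ and $X'$ symmetrically. Put $\mathsf T=A\times A'\times\mathbb C_h^\times$.

**Theorem 1.**

1. *The function $F=\Theta(\mathfrak g_h)\Theta(\mathfrak g'_h)\,\mathsf m$ is entire in all roots and parameters. For generic parameters, $\mathsf m\in\mathcal V\otimes\mathcal V'$.*
2. *For all $\alpha$ and $\beta$, the function $\mathsf m$ represents a holomorphic section $\mathfrak m$ of a line bundle on $\mathrm{Ell}_{\mathsf T}(X_\beta\times X'_\alpha)$. For every fixed point $f$ there is a sign $\epsilon_f$ such that*
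$$\mathfrak m|_{X\times\{f\}}=\epsilon_f\,\Theta(N_f'^-)\,\mathrm{Stab}(f),\qquad
\mathfrak m|_{\{f\}\times X'}=\epsilon_f\,\Theta(N_f^-)\,\mathrm{Stab}'(f).$$
3. *For each pair $(\alpha,\beta)$, no other element of $\mathcal V\otimes\mathcal V'$ represents $\mathfrak m$.*

Evaluating at a fixed point $(f,g)$ gives the following.

**Corollary 1.** *For all $\alpha$ and $\beta$,*
$$\frac{\mathrm{Stab}(g)|_f}{\mathrm{Stab}(f)|_f}=\epsilon_f\epsilon_g\,\frac{\mathrm{Stab}'(f)|_g}{\mathrm{Stab}'(g)|_g}.$$

## 5. Examples

### 5.1. The case $k=1$

Here $\dim\mathcal H=1$, and we recover the hypertoric product
$$\mathsf m=\prod_{i=1}^m[x^{(i)}-x^{(i-1)}-y+z_i]\prod_{j=1}^n[y^{(j)}-y^{(j-1)}-x+u_j].$$
In each factor, $y$ or $x$ is the root of the interval containing the corresponding letter.

### 5.2. The simplest non-abelian case

The word $ZU$ gives $X=X'=\mathrm{Hilb}^k(\mathbb C^2)$. Take $k=2$, zero framing weights, and the degeneration $[x]=x$. Then $\mathcal H$ has the basis $\xi+h,\ \eta+h$. Put
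$$p=(t-y_1)(t-y_2),\quad p'=(t'-x_1)(t'-x_2),\quad r=t(t+h),\quad r'=t'(t'+h).$$
The trace is
$$\mathsf m=2pp'+\frac{2(p-r)p'r'}{h^2-\eta^2}+\frac{2(p'-r')pr}{h^2-\xi^2}.$$
Its values at $x=\{0,-t\},\{0,t+h\}$ and $y=\{0,-t'\},\{0,t'+h\}$ form the matrix
$$\begin{pmatrix}0&2t^2\,t'(2t'+h)\\ 2t'^2\,t(2t+h)&-2tt'h(t+t'+h)\end{pmatrix}.$$
The antidiagonal entries are the products of the repelling weights of the two varieties.

## 6. Proof of Theorem 1

We first show that $\mathsf m$ is a wheel function in each set of roots. We then put $y$ on a hook locus, where the trace collapses to the shuffle formula (3). Finally we determine the constant in Proposition 1.

### 6.1. Quasiperiods, poles and wheel conditions

*Quasiperiods.* For ordered tuples put
$$q(x,y)=-2\sum_ax_ay_a+h\sum_{a<b}(x_a-x_b+y_a-y_b).$$
When (7) is solved for $\Psi(x,s_ly)$, the coefficient of $\Psi(\tilde x,y)$ has form $q(x,s_ly)-q(\tilde x,y)$. The function $K(x',x;y-z)/\Delta(x)$ has form
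$$\begin{aligned}q(x',y)-q(x,y)&+\sum_{a,b}\big((x'_a-x_b)^2-(x_a-x_b)^2\big)\\&+\sum_a(y_a-z)^2+(2z+(k-1)h)(|x'|-|x|).\end{aligned}$$
Over one period, the terms $q$ telescope to $-2t|y|-2t'|x|-2ktt'$. So all terms of the trace have the same form. It contains no product of an $x$ with a $y$. In each set of roots it is (1), with the Kähler parameters of Section 4.1.

*Poles.* Fix generic $y$'s and identify each $\mathcal H$ with $\mathcal F(x)$. Then $\mathsf U_j$ is a combination of products of the $\mathsf R_l$ and multiplications by entire functions of $x$.

Near $x_a=x_b$, both $\mathsf R_l$ and $\mathsf Z_i$ preserve holomorphic functions of the ordered tuple. So the trace has no pole there. The only other poles involving $x$ come from $\Pi(x)$. They are simple, and $\Theta(\mathfrak g_h)$ cancels them.

The same holds with $x$ and $y$ exchanged. No denominator involves the parameters alone, since $[h]$ cancels in $\phi(\eta,h)^{-1}\mathsf R_l(\eta)$. Hence $F$ is entire. It is even divisible by $[h]^{k(m+n)}$, the diagonal part of the two Euler classes.

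*Wheel conditions.* Suppose that $x^{(i)}$ contains $p$ and $p+h$. Call an ordering *bad* if $p$ comes before $p+h$. Let $\mathcal F^+\subset\mathcal F(x^{(i)})$ consist of the functions vanishing on bad orderings.

Since $\phi(-h,h)=0$, every $\mathsf R_l$ preserves $\mathcal F^+$, and so does every $\mathsf U_j$. The residue of $\mathsf Z_{i+1}$ kills $\mathcal F^+$, because $\Delta$ vanishes only on bad orderings. There are three cases.

1. Suppose $p\in x^{(i+1)}$. Let $a<b$ be the positions of $p,p+h$ in a bad input ordering, and let $c$ be the position of $p$ in the output. Either $c>a$ or $c<b$. So $K$ contains a zero factor $[x'_c-x_a]$ or $[x'_c-x_b+h]$, and the residue vanishes.

2. Suppose $p+h\in x^{(i-1)}$. The same argument shows that $\mathsf Z_i$ has image in $\mathcal F^+$.

3. Suppose $p+h=u_j$ with $i_j=i$. Take an ordering with $(x_l,x_{l+1})=(p,p+h)$. Then $K(y',y;x-u_j)$ is symmetric in $y_l,y_{l+1}$, while (7) shows that $\Psi/\Delta(y)$ is antisymmetric. So $\mathsf U_j\Psi$ vanishes at this ordering. By (7) it vanishes at all bad orderings.

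Start the period just before $Z_{i+1}$. In each case the residue of the product kills $\mathcal F^+$ and has image in $\mathcal F^+$, so its trace is zero. Together with the symmetric argument for $y$, this proves part 1.

### 6.2. The operator $\mathsf Z$ at a fixed point

For an ordering of $y$, put $\bar\Psi_y=\Psi(\cdot,y)/\Pi(y)\in\mathcal F(x)$. Then (7) becomes
$$\bar\Psi_{s_ly}=\phi(\eta,-h)^{-1}\mathsf R_l(\eta)\bar\Psi_y.\tag{10}$$

Let $\pi$ be a word in the letters $\mathtt p$ (passing), $\mathtt i$ (incoming) and $\mathtt o$ (outgoing), with equally many $\mathtt i$ and $\mathtt o$. Index the input roots $x$ by the letters $\mathtt p,\mathtt i$, and the output roots $x'$ by the letters $\mathtt p,\mathtt o$.

Regard $\mathtt i$ as an up step and $\mathtt o$ as a down step, and form hooks as in Section 3.4. Give each letter $a$ of type $\mathtt p$ a value $y_a$, with $y_a-z$ generic. Give both letters of a hook one value $\zeta$. This defines two orderings $y^{\rm in},y^{\rm out}$ of the same tuple. Let $\operatorname{ht}(a)$ be the height of the path at $a$.

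**Lemma 3.** *Let each $\zeta$ tend to $z+\ell h$, where $\ell$ is the level of its hook. Take these limits one at a time, parents first. Then the operator $\bar\Psi_{y^{\rm in}}\mapsto\overline{(\mathsf Z\Psi)}_{y^{\rm out}}$ tends to the operator (8) with $K$ replaced by*
$$K_\pi=\prod_{a<b}[x'_a-x_b+h]\prod_{a>b}[x'_a-x_b]\prod_{a\text{ of type }\mathtt p}[x'_a-x_a-y_a+z+\operatorname{ht}(a)h].$$

*Proof.* At each stage, form a word $\pi'$ by replacing every unspecialized hook with one letter $\mathtt p$, placed at the position of its $\mathtt i$. We claim that the kernel between the two orderings of $\pi'$ is $K_{\pi'}$. At the start this is the definition of $\mathsf Z$.

The output ordering of $\pi$ is obtained from that of $\pi'$ by operators (10). They exchange the next hook only with letters inside its interval. The values of those letters are generic relative to $z$, so these operators are regular at the next specialization.

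At that specialization, the diagonal factor of the hook becomes $[x'-x]$ if the hook is positive and $[x'-x+h]$ if it is negative. This replaces its letter $\mathtt p$ by $\mathtt{io}$ or $\mathtt{oi}$ respectively.

By (9) with $\eta=\zeta-y_a$, the operator (10) changes the kernel of a word containing $\mathtt{op}$ into the kernel of the word with $\mathtt{po}$ in its place, and conversely. All letters inside the interval have type $\mathtt p$ at this stage. So we can move $\mathtt o$ to its position in $\pi$, which completes the induction. ∎

### 6.3. Restriction to a fixed point of $X'$

Let $g$ be a fixed point, and put $y$ on its hook locus for $X'_\alpha$. Each tie then carries one root $y$ on each gap that it covers.

Order the ties by increasing value of $\alpha$ at their $U$-end. The ties ending at one letter $U_j$ form a *block*. Within a block, use the value of $\beta$ at the $Z$-end, in decreasing order to the left of $U_j$ and in increasing order to the right. This orders $y$ on every gap. We identify $\mathcal H$ with $\mathcal F(x)$ by $\Psi\mapsto\bar\Psi_y$.

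Consider $\mathsf U_j$. By (4), the ties before its block have $y'=y-h$, and those after it have $y'=y$. In a nonzero term of (8), the input position of a tie of the first kind is at most its output position. For the second kind it is at least the output position. So all these ties keep their positions.

Moreover, if $a<b$ are not both in the block, then
$$[y'_a-y_b+h][y'_b-y_a]=[y_b-y_a][y'_a-y'_b+h].$$
So the factors of such a pair cancel in our normalization, and
$$\mathsf U_j=\prod_{a\text{ before}}[u_j-x_a-h]\prod_{a\text{ after}}[u_j-x_a]\cdot\mathsf U_j^0.\tag{11}$$
Here $\mathsf U^0_j$ is the same operator for the block alone. The ties of a block have distinct $Z$-ends, so $\mathsf U_j^0$ stays regular when the $\zeta$'s are specialized.

By Lemma 2, we obtain $\mathsf m|_g$ by taking the limits of Lemma 3. Each $\mathsf Z_i$ acquires a kernel $K_\pi$, where $\pi$ records the ties that pass, end or begin at $Z_i$.

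The operators (11) permute the roots $x$ only within blocks. So the trace is a sum over distributions of these roots among the blocks. The factors of $K_\pi/\Delta$ between different blocks, together with the products in (11), give the fraction in (3) up to sign. Therefore
$$\mathsf m|_g=\pm\,\mathrm{Shuffle}\left(\frac{\Theta((T^*R)_{>0})}{\Theta(\mathfrak g_{>0})\,\Theta(\mathfrak g_{h,>0})}\prod_{j=1}^n\varphi_j\right).\tag{12}$$
Here $\varphi_j$ is the composition, along the whole cover, of $\mathsf U_j^0$ and the parts of the operators $\mathsf Z_i$ that involve only the $j$-th block. It is a map from $\mathcal F(\emptyset)=\mathbb C$ to itself, and it depends on $u,t$ only through $x-u_j$.

The arguments of Section 6.1 on poles and wheel conditions apply to this composition, with positions replaced by letters of $\pi$. Every term of the trace has form (1), so $\varphi_j$ has the form required in (3). Thus $\varphi_j$ is a wheel function.

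Propositions 1 and 2 now show that $\mathsf m|_g$ represents $c_g\,\mathrm{Stab}(g)$ on $X_\beta$, where
$$c_g=\prod_j\varphi_j|_{\lambda^j}.$$

### 6.4. Normalization

Call an expression *elementary* if, up to sign, it is a product of factors $[z_i-z_{i'}+sh]^{\pm1}$ with $i\ne i'$ and $s\in\mathbb Z$. Write $\sim$ for equality up to an elementary factor.

**Lemma 4.** *The constant $c_g$ is elementary.*

*Proof.* We compute $\varphi_j|_{\lambda^j}$ by Lemma 2, putting $x$ on the hook locus. The diagonal factors of the kernels $K_\pi$ are then elementary. So are $\Pi(y)$ and $\Delta(y)$ for the block.

Consider a letter $Z$ to the left of $U_j$, where the ties are ordered by decreasing $\beta$. The ties with $x'=x$ come first, then the new tie if there is one, and then the ties with $x'=x-h$. The zeros of $K_\pi$ show that a function supported on this ordering is sent to a function supported on this ordering. The matrix element is
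$$\sim\prod_{a<b}[x'_a-x'_b]\Big/\prod_{a<b}[x_a-x_b].$$
Let $\Psi$ be the vector that enters $\mathsf U_j^0$. It follows that, at the decreasing ordering of $y$, it is supported on the decreasing ordering of $x$. Its value there is $\sim\prod_{a<b}[x_a-x_b]$.

Now use (7) to evaluate $\Psi$ at the increasing ordering of $x$. A product of operators $\mathsf R_l$ along a reduced word reaches this ordering only for the longest permutation. In that case each pair contributes $\sim[x_a-x_b+h]/[x_a-x_b]$. So at the increasing ordering of $x$, the function $\Psi/\Pi(x)$ is supported on one ordering of $y$, and its value is elementary.

Apply Lemma 3 to $\mathsf U_j^0$, with $x$ and $y$ exchanged. Its word has no letter $\mathtt p$, so the limiting kernel is elementary. Hence $\mathsf U^0_j\Psi/\Pi(x)$ has an elementary limit at the increasing orderings.

To the right of $U_j$, the zeros of $K_\pi$ show that the output at the increasing ordering depends only on the input at the increasing ordering. The matrix element is $\sim\Pi(x')/\Pi(x)$. These ratios telescope, and the final value is elementary. ∎

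By symmetry, the restriction of $\mathsf m$ to $f\in X$ represents $c'_f\,\mathrm{Stab}'(f)$, with $c'_f$ independent of $z,t'$. The two restrictions commute, since $\mathsf m\in\mathcal V\otimes\mathcal V'$. At $(f,f)$ this gives
$$c_f\,\Theta(N_f^-)=c'_f\,\Theta(N'^-_f).$$
So $c_f/\Theta(N'^-_f)$ is elementary and independent of $z,t'$. Comparing divisors shows that all its factors cancel. It is therefore a sign $\epsilon_f$, and both formulas in part 2 follow.

### 6.5. Holomorphicity and uniqueness

By localization on $X'$, the first formula in part 2 shows that $\mathfrak m$ can have poles only on the resonances of $X$ and where a tangent weight of $X'$ vanishes. These divisors have equations
$$\ell(z,t')+sh\in\Lambda,\qquad \ell\ne0 .$$
The second formula likewise confines the poles to divisors $\ell(u,t)+sh\in\Lambda$ with $\ell\neq0$.

The two families have no common component. So $\mathfrak m$ is holomorphic outside codimension two. It is a section of a locally free sheaf on the base, and is therefore holomorphic everywhere.

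Finally, the functions $\mathsf m|_g$ represent linearly independent classes on $X_\beta$. By Lemma 1 they form a basis of $\mathcal V$. So a wheel function is determined by the class it represents on $X_\beta$. The same holds for $X'_\alpha$, which proves part 3. ∎

## 7. The Mother function of $T^*Gr(k,n)$

Let $n\ge2k$, and take the word $\cdots Z_0U_1\cdots U_nZ_1\cdots$. Then $X$ is the moduli space of framed instantons of rank $n$ and charge $k$. Put $x=x^{(0)}$.

Let $\square$ be the $k\times k$ square, attached to the framing line of $X'$ with weight $z_0$. Specialize roots $y$ to its boxes as in Lemma 1, and define
$$\boxed{\ \mathsf m_{Gr}=\frac{\mathsf m_\square}{\prod_{a,b=1}^k[x_a-x_b+t]}.\ }$$

**Theorem 2.** *The function $\mathsf m_{Gr}$ is independent of $t$, and its numerator is entire in all roots and parameters. It represents the Mother function of [RSVZ].*

*Proof.* There remain $\min(j,k,n-j)$ roots at vertex $j$. The addable boxes of $\square$ are the sites $(k,z_0)$ and $(n-k,z_1+kh)$. The removable box lies at vertex $0$, where no root remains. By (a) and (b) in Lemma 1, $\mathsf m_\square$ is therefore a wheel function for the mirror quiver of [RSVZ]. Its Kähler parameters do not involve $t$.

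Take $\alpha$ increasing. The fixed points of this quiver correspond to the fixed points $g$ of $X'$ that contain $\square$. Such a point has the ties $Z_0U_p$ and $U_pZ_1$, with $p$ running over a set $\mathbf p=\{p_1<\dots<p_k\}\subset\{1,\dots,n\}$. This is the bijection of [RSVZ, §6.1]. By the remark after Lemma 2, the restriction of $\mathsf m_\square$ to this point is $\mathsf m|_g$.

In Section 6.3 the word at $Z_0$ is now $\mathtt i^k\mathtt o^k$, so its kernel is $\prod_{a,b}[x_a-x_b+t]$. The block of $U_{p_l}$ has one tie on each side, with
$$y=z_0+(k-l)h,\qquad y'=z_1+(n-p_l+l-1)h .$$
Formula (11) therefore gives
$$\mathsf m_{Gr}|_{\mathbf p}=\mathrm{Sym}\,\frac1{\Delta(x)}\prod_{l=1}^k\Big(\prod_{j<p_l}[u_j-x_l]\cdot[u_{p_l}-x_l+t'+(n-k-p_l+2l-1)h]\prod_{j>p_l}[u_j-x_l-h]\Big).$$

Let the multiplicative variables $y_l,u_j,\hbar,z$ of [RSVZ] be the exponentials of $-x_l-h,\ u_j,\ -h,\ -t'$. The last expression then becomes the stable envelope of [RSVZ, §3.7] with its $z$-dependent denominators cleared. This is their holomorphic normalization. Their parameters $a_1,a_2$ are the exponentials of $z_0$ and $z_1+(k-1)h$, so $a_1/a_2=z\hbar^{k-1}$, as in [RSVZ, §6.2]. These restrictions determine their Mother function.

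The restrictions do not depend on $t$. By Lemma 1, neither does $\mathsf m_{Gr}$.

It remains to check the numerator. Distinct contents in $\square$ are distinct modulo $n$. So the only constants by which we divide in Lemma 1 are $k^2$ factors $[h]$, and these divide $F$ by Section 6.1. Hence the numerator of $\mathsf m_{Gr}$ can have poles only where some $[x_a-x_b+t]$ vanishes. Since it is independent of $t$, it is entire. ∎

## References

[AO] M. Aganagic, A. Okounkov, *Elliptic stable envelopes*, J. Amer. Math. Soc. 34 (2021), 79–133.

[AO2] M. Aganagic, A. Okounkov, *Quasimap counts and Bethe eigenfunctions*, Mosc. Math. J. 17 (2017), 565–600.

[B] T. M. Botta, *Shuffle products for elliptic stable envelopes of Nakajima varieties*, arXiv:2104.00976.

[BR] T. M. Botta, R. Rimányi, *Bow varieties: stable envelopes and their 3d mirror symmetry*, arXiv:2308.07300.

[D] H. Dinkins, *Elliptic stable envelopes of affine type A quiver varieties*, arXiv:2107.09569.

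[FO] B. Feigin, A. Odesskii, *A family of elliptic algebras*, Int. Math. Res. Not. (1997).

[GHP] D. Gulotta, C. Herzog, S. Pufu, *From necklace quivers to the F-theorem, operator counting, and T(U(N))*, JHEP (2011).

[LR] J. Lyu, R. Rimányi, *Goresky–MacPherson duality for bow varieties of affine type A*, arXiv:2611.37714.

[N] H. Nakajima, *Quiver varieties and finite dimensional representations of quantum affine algebras*, J. Amer. Math. Soc. 14 (2001).

[Ne] A. Neguț, *Quantum algebras and cyclic quiver varieties*, thesis, Columbia University, 2015.

[O1] A. Okounkov, *Inductive construction of stable envelopes*, arXiv:2007.09094.

[O2] A. Okounkov, *Nonabelian stable envelopes, vertex functions with descendents, and integral solutions of q-difference equations*, arXiv:2010.13217.

[RS] R. Rimányi, Y. Shou, *Bow varieties: geometry, combinatorics, characteristic classes*, arXiv:2012.07814.

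[RSVZ] R. Rimányi, A. Smirnov, A. Varchenko, Z. Zhou, *3d mirror symmetry and elliptic stable envelopes*, arXiv:1902.03677.

[RSVZ2] R. Rimányi, A. Smirnov, A. Varchenko, Z. Zhou, *Three-dimensional mirror self-symmetry of the cotangent bundle of the full flag variety*, SIGMA 15 (2019), 093.

[RTV] R. Rimányi, V. Tarasov, A. Varchenko, *Elliptic and K-theoretic stable envelopes and Newton polytopes*, Selecta Math. 25 (2019).

[RW1] R. Rimányi, A. Weber, *Elliptic classes of Schubert varieties via Bott–Samelson resolution*, J. Topol. 13 (2020).

[RW2] R. Rimányi, A. Weber, *Elliptic classes on Langlands dual flag varieties*, Commun. Contemp. Math. 24 (2022).

[S] A. Smirnov, *Elliptic stable envelope for Hilbert scheme of points in the plane*, Selecta Math. 26 (2020).

[SU] Y. Shibukawa, K. Ueno, *Completely $\mathbb Z$ symmetric R matrix*, Lett. Math. Phys. 25 (1992).

[SZ] A. Smirnov, Z. Zhou, *3d mirror symmetry and quantum K-theory of hypertoric varieties*, Adv. Math. 395 (2022).
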